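\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=28mm]{geometry}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\POm}{{\rm P\Omega}}
\newcommand{\GaL}{{\rm \Gamma L}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\cL}{\mathbf{L}}
\newcommand{\cS}{\mathbf{S}}
\newcommand{\cU}{\mathbf{U}}
\newcommand{\cO}{\mathbf{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remk}{Remark}

\begin{document}

\title{Solvable factors of primitive wreath products}
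\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness and Li found the least order $\ell$ of a solvable factor in each infinite family of factorizations of almost simple classical groups. We extend their bound to wreath products. If $G$ is one of the corresponding primitive groups, then, with twelve small socles excluded, every solvable transitive subgroup of $G \wr S_d$ in product action has order divisible by $\ell^d$, up to an explicit power of $2$ in one orthogonal family. We also prove, with no exceptions, that if $G$ is primitive of almost simple or diagonal type, then $G \wr S_d$ has a solvable regular subgroup if and only if $G$ has one. This settles the solvable case of a problem of Liebeck, Praeger and Saxl. As an application, we determine the socles and degrees of the finite primitive groups with a solvable regular subgroup.
\end{abstract}

\maketitle

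\section{Introduction}\label{s:intro}

Let $G \leqs \Sym(\Delta)$ be a transitive group of finite degree $n$, with point stabilizer $K$. The transitive subgroups of $G$ are the factors $H$ in factorizations $G=HK$, and the regular subgroups correspond to the \emph{exact} factorizations, in which $H \cap K=1$. This paper concerns the question of how small a solvable factor can be when $G$ is primitive.

For almost simple groups the answer is known. Starting from the maximal factorizations in \cite{LPS90}, Li and Xia \cite{LX} described the factorizations with a solvable factor. Burness and Li \cite{BL} then obtained a sharp lower bound for the order of this factor, studied the exact factorizations, and described the primitive groups with a nilpotent regular subgroup. The solvable factors were subsequently classified by Feng, Li, Li, Wang, Xia and Zou \cite{F}. For nonsolvable factors, see \cite{GLWX,LWX}.

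Much less is known about the wreath product $G \wr S_d$ in its product action on $\Delta^d$. By \cite[Theorem 1.3]{F}, a solvable transitive subgroup $X$ meets $G^d$ inside a direct product of solvable factors of $G$. This bounds $|X|$ from above, but not from below, and $X$ can be smaller than every such direct product. Indeed, there are transitive groups $G$ with no regular subgroup for which $G \wr S_2$ has one; see Ding, Dobson, Hujdurovi\'c and Wang \cite{DDHW} and the references there.

Our first result extends the main theorem of \cite{BL} from $d=1$ to all $d$. Up to isomorphisms and graph automorphisms, the nine families in \cite[Table 1]{BL} give the five families of primitive actions in Table \ref{tab1}. There $G_0$ is the socle of $G$, $q=p^f$ with $p$ prime, and $\ell$ is the integer in \cite[Theorem 1]{BL}. In Case $\cO$ we put $\varepsilon=2$ if $q^m \equiv 3 \pmod 4$, and $\varepsilon=1$ otherwise.

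\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{clllll} \hline
\mbox{Case} & G_0 & K & n & \ell & \mbox{Conditions} \\ \hline
\cL & \PSL_m(q) & P_1 & \frac{q^m-1}{q-1} & n & m \geqs 2 \\
\cS & \Sp_{2m}(q) & {\rm O}^-_{2m}(q) & \frac12 q^m(q^m-1) & 2n & m \geqs 2,\ q \mbox{ even} \\
\cU & \PSU_{2m}(q) & N_1 & \frac{q^{2m-1}(q^{2m}-1)}{q+1} & qn & m \geqs 2 \\
\cO & \Omega_{2m+1}(q) & N_1^- & \frac12 q^m(q^m-1) & \frac{2}{\varepsilon}q^{m(m-1)/2}n & m \geqs 2,\ q \mbox{ odd} \\
\cO^+ & \POm^+_{2m}(q) & N_1 & \frac{q^{m-1}(q^m-1)}{(2,q-1)} & qn & m \geqs 3 \\ \hline
\end{array}
\]
\caption{The infinite families of classical actions}
\label{tab1}
\end{table}

We call the following pairs $(m,q)$ \emph{excluded}:
\[
\begin{array}{ll}
\cS: & (2,2),\ (2,4),\ (4,2); \\
\cO: & (2,3),\ (2,5),\ (2,7),\ (2,11),\ (2,23),\ (4,3); \\
\cO^+: & (4,2),\ (4,3),\ (4,4).
\end{array}
\]
Write $\nu$ for the $2$-adic valuation. In Case $\cO$ with $q^m \equiv 1 \pmod 4$, set
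\begin{equation}\label{e:kappa}
\kappa = \left\lfloor \frac{bd+\nu(d!)}{a} \right\rfloor, \quad \mbox{where } a = \nu(q^m-1)-1 \mbox{ and } b=\nu(mf).
\end{equation}
Here $b<a$ and $\nu(d!)<d$, so $\kappa \leqs d-1$. In all other cases set $\kappa=0$.

\begin{theorem}\label{t:1}
Let $G \leqs \Sym(\Delta)$ be an almost simple primitive group as in Table $\ref{tab1}$, with $(m,q)$ not excluded, and let $d \geqs 1$. Then the order of every solvable subgroup of $G \wr S_d$ that is transitive on $\Delta^d$ is divisible by $\ell^d/2^{\kappa}$. If $\kappa=0$ and $G=N_{\Sym(\Delta)}(G_0)$, then this bound is attained.
\end{theorem}

\begin{remk}\label{r:1}
\mbox{}
\begin{itemize}
\item[(a)] If $d=1$ then $\kappa=0$, and we recover \cite[Theorem 1]{BL} for these actions.
\item[(b)] The factor $2^{\kappa}$ cannot be dropped. If $q^m \equiv 5 \pmod 8$ and $d=2$ in Case $\cO$, then $\kappa=1$ and the bound $\ell^2/2$ is attained (Example \ref{ex}). We do not know the optimal power of $2$ in this family for general $d$.
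\item[(c)] Some exclusion is needed even for $d=1$. By \cite[Theorem 2.7(c)]{F}, Case $\cO^+$ with $(m,q)=(4,4)$ has a transitive subgroup $2^4{:}\GaL_1(2^8)$ of order $\ell/2$, so this case is an exception to \cite[Theorem 1]{BL}. We do not claim that all twelve exclusions are necessary.
\end{itemize}
\end{remk}

We next consider exact factorizations. Liebeck, Praeger and Saxl \cite{LPS00,LPS10} reduced the study of regular subgroups of primitive groups to the almost simple and product cases, and they dealt with the former. They left open whether $G \wr S_d$ can have a regular subgroup when $G$ is an almost simple primitive group with none. For arbitrary transitive $G$, it is shown in \cite{DDHW} that this cannot happen if $(n,d!)=1$, or if $d=2$ and $n$ is twice or four times a prime. We answer the question for solvable regular subgroups. Below, \emph{diagonal type} means simple diagonal type, including the primitive groups with two nonabelian simple minimal normal subgroups.

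\begin{theorem}\label{t:2}
Let $G$ be a finite primitive group of almost simple or diagonal type and let $d \geqs 1$. Then $G \wr S_d$ has a solvable regular subgroup in its product action if and only if $G$ has a solvable regular subgroup.
\end{theorem}

Note that $G$ need not be the full normalizer of its socle. Our proof does not decide the corresponding question for nonsolvable regular subgroups.

As in \cite{BL}, a \emph{blow-up} of $G$ is a primitive subgroup of $G \wr S_d$ with socle ${\rm soc}(G)^d$, where $d \geqs 1$. Let
\[
\mathcal{T}=\{\PSL_2(q)\ (q \geqs 4),\ \PSL_3(3),\ \PSL_3(4),\ \PSL_3(8),\ \PSU_3(8),\ \PSU_4(2),\ {\rm M}_{11}\}.
\]
The next result is the solvable counterpart of \cite[Theorem 4]{BL}, which treats nilpotent regular subgroups.

\begin{theorem}\label{t:3}
Let $X$ be a finite primitive group with a solvable regular subgroup. Then either $X$ is affine, or $X$ is a blow-up of a primitive group $G$ of degree $n$ that has a solvable regular subgroup and satisfies one of the following:
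\begin{itemize}
\item[{\rm (i)}] ${\rm soc}(G)=A_n$, or ${\rm soc}(G)=\PSL_m(q)$ acting on $n=\frac{q^m-1}{q-1}$ projective points.
\item[{\rm (ii)}] ${\rm soc}(G)=A_q$ or $\PSL_2(q)$, and $n=\frac12q(q-1)$, where $q \geqs 7$ is a prime power with $q \equiv 3 \pmod 4$.
\item[{\rm (iii)}] $({\rm soc}(G),n)$ is in one of rows $1$--$5$ of Table $\ref{tab2}$.
\item[{\rm (iv)}] $G$ is of diagonal type, ${\rm soc}(G)=T^2$ and $n=|T|$, with $T \in \mathcal{T}$.
\end{itemize}
Conversely, for each socle $M$ and degree $n$ listed here and each $d \geqs 1$, some primitive group with socle $M^d$ and degree $n^d$ has a solvable regular subgroup.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cp{12.6cm}} \hline
Row & Socles $G_0$, with degrees $n$ in brackets \\ \hline
1 & $A_8$ [56], $A_{32}$ [4960], $\PSL_3(3)$ [144], $\PSL_3(4)$ [960], $\PSL_3(8)$ [657, 75264], $\PSU_3(8)$ [513, 96768], $\PSp_4(3)$ [27], $\Omega_8^+(2)$ [960], ${\rm M}_{12}$ [12, 144], ${\rm M}_{24}$ [24] \\
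2 & $\PSL_2(11)$ [11, 55], $\PSL_2(23)$ [253], $\PSL_2(29)$ [203], $\PSL_2(59)$ [1711], $\PSL_5(2)$ [155], ${\rm M}_{11}$ [11, 55], ${\rm M}_{23}$ [23, 253] \\
3 & $\PSL_4(3)$ [2106], $\PSL_4(4)$ [24192], $\PSp_6(3)$ [155520], $\PSU_4(8)$ [4617] \\
4 & $\PSU_4(3)$ [162], ${\rm M}_{22}$ [22], ${\rm He}$ [2058] \\
5 & ${\rm J}_2$ [100], ${\rm HS}$ [100] \\ \hline
6 & $\PSL_2(16)$ [68], $\PSL_2(19)$ [57], $\Sp_6(2)$ [36], $\PSU_3(3)$ [36], $\PSU_3(5)$ [50], ${\rm M}_{11}$ [12] \\
7 & $\PSp_4(3)$ [40], $A_9$ [120], $\Omega_7(3)$ [1080], $\POm_8^+(3)$ [1080], ${\rm Suz}$ [1782] \\
8 & $\Omega_7(3)$ [3159], $\POm_8^+(3)$ [28431] \\ \hline
\end{tabular}
\medskip
\caption{Further primitive actions with a solvable transitive subgroup}
\label{tab2}
\end{table}

In the terminology of \cite{BL}, a finite group is a \emph{generalized B-group} if all primitive groups containing it as a regular subgroup are blow-ups of $2$-transitive groups.

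\begin{corollary}\label{c:4}
A finite solvable group is a generalized B-group unless its order is a power of a prime, or a power of one of the degrees $n$ in parts {\rm (ii)--(iv)} of Theorem $\ref{t:3}$.
\end{corollary}

Our notation for groups follows \cite{BL} and \cite{Atlas}, and facts about conjugacy classes and centralizers in individual simple groups are taken from \cite{Atlas}. We write $k_s$ for the $s$-part of an integer $k$. A \emph{derangement} is a permutation with no fixed point. The classification of finite simple groups enters through the results we quote, and no new machine computation is used.

Theorem \ref{t:1} is proved in Section \ref{s:1} and Theorem \ref{t:2} in Section \ref{s:2}. Each section begins with general results on wreath products, which are then applied to the groups in question. Theorem \ref{t:3} and its corollary are deduced in Section \ref{s:3}.

\section{Proof of Theorem \ref{t:1}}\label{s:1}

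\subsection{Transitive subgroups of wreath products}

For a finite group $H$ and a prime $r$, let $M_r(H)$ be the subgroup generated by the elements of order $r$, and let $D_r(H)$ be the last term of the lower central series of $M_r(H)$. Both are characteristic in $H$, and $[D_r(H),M_r(H)]=D_r(H)$. If $x \in H$ has order $r$ and normalizes an $r'$-subgroup $W \leqs H$, then coprime action gives
\begin{equation}\label{e:cop}
[W,x]=[W,x,x] \leqs D_r(H).
\end{equation}

In this subsection, $G \leqs \Sym(\Delta)$ is any group of degree $n \geqs 2$. Let $X \leqs G \wr S_d$ be transitive on $\Delta^d$ and put $B=X \cap G^d$. Since $B$ is normal in $X$ and $|X:B|$ divides $d!$,
\begin{equation}\label{e:orb}
\mbox{all $B$-orbits on $\Delta^d$ have length $n^d/t$, for some divisor $t$ of $d!$.}
\end{equation}
Recall that $(d!)_s<s^{d/(s-1)}$ for every prime $s$. Let $H_i \leqs G$ be the $i$th projection of $B$. Let $N_i$ consist of the elements of $B$ that are trivial outside coordinate $i$, viewed as a normal subgroup of $H_i$. If $X$ is transitive on the $d$ coordinates, then the pairs $(H_i,N_i)$ are conjugate under $G$.

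Part (i) of the following lemma is \cite[Proposition 2.5]{LPS00}; we include the short proof.

\begin{lem}\label{l:key}
Suppose that $X$ is transitive on $\Delta^d$ and on the coordinates.
\begin{itemize}
\item[{\rm (i)}] Each $H_i$ is transitive on $\Delta$.
\item[{\rm (ii)}] If $r$ is an odd prime and $|H_i|_r=n_r$, then $D_r(H_i) \leqs N_i$.
\end{itemize}
\end{lem}

\begin{proof}
If $H_1$ is intransitive, then for some prime $s$ it has an orbit whose length has $s$-part at most $n_s/s$. The same then holds for every $H_i$. The product of these orbits is a $B$-invariant set whose size has $s$-part at most $n_s^d/s^d$, contrary to \eqref{e:orb}. This proves (i).

For (ii) we may assume $d \geqs 2$. Join two coordinates $i \ne j$ if the order of the projection of $B$ to $H_i \times H_j$ has $r$-part less than $n_r^2$. The resulting graph is $X$-invariant. Suppose it has an edge. Then it has no isolated vertex, so it has at most $d/2$ components. We can therefore order the coordinates so that at least $d/2$ of them are joined to an earlier one. Now $|B|=\prod_i|L_i|$, where $L_i$ is the $i$th projection of the kernel of $B$ on all earlier coordinates. We have $|L_i|_r \leqs n_r$ for all $i$, and $|L_i|_r \leqs n_r/r$ if $i$ is joined to an earlier coordinate. Hence $|B|_r \leqs n_r^dr^{-d/2}$, which contradicts \eqref{e:orb} because $r \geqs 3$.

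So the graph has no edges. Let $B_j$ be the kernel of the $j$th projection of $B$. For $j \ne 1$, the first projection of $B_j$ is a normal subgroup of $H_1$ of index prime to $r$, so it contains $M_r(H_1)$. The iterated commutator $[B_2,\ldots,B_d]$ lies in $B_2 \cap \cdots \cap B_d=N_1$, and its first projection contains $D_r(H_1)$.
\end{proof}

Part (i) can fail when $X$ has several orbits on the coordinates. Nevertheless, the bound on $|X|$ given by the lemma remains valid under the following hypothesis.

\begin{prop}\label{p:power}
Let $r$ be an odd prime dividing $n$ and let $w$ be a positive integer. Suppose that every solvable transitive subgroup $H \leqs G$ has cyclic Sylow $r$-subgroups of order $n_r$, and that $w$ divides $|D_r(H)|$. Then $w^d$ divides the order of every solvable transitive subgroup $X$ of $G \wr S_d$.
\end{prop}

\begin{proof}
We use induction on $d$. For an $X$-invariant set $I$ of coordinates, let $X^I$ be the transitive group induced on $\Delta^I$ and let $X_{(I)}$ be the kernel of this action. Let $J$ be a longest orbit of $X$ on the coordinates, of length $c$, and let $J_1,\ldots,J_t$ be the other orbits. Put $Y=X^J$, and define $B$ and $H_i$ (for $i \in J$) with respect to $Y$. By Lemma \ref{l:key},
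\[
D=\prod_{i \in J}D_r(H_i)
\]
is a normal subgroup of $Y$, and $w^c$ divides $|D|$. This settles the case $t=0$. For $t \geqs 1$, induction shows that $w^{d-c}$ divides $|X:\bigcap_kX_{(J_k)}|$. So it suffices to prove that the image of $\bigcap_kX_{(J_k)}$ in $Y$ contains $D$.

Fix $k$ and let $Y_k$ be the image of $X_{(J_k)}$ in $Y$. Lemma \ref{l:key}(i) and our hypothesis give
\[
|X^{J_k}|_r \leqs n_r^{|J_k|}\,(|J_k|!)_r.
\]
Thus for $\omega \in \Delta^{J_k}$ we have $|X_{\omega}:X_{(J_k)}|_r \leqs (|J_k|!)_r<r^{c/2}$. Since $X_\omega$ is transitive on $\Delta^J$,
\[
|Y_k|_r>n_r^c\,r^{-c/2} \geqs r^{c/2}>|Y:B|_r.
\]
Hence $r$ divides $|Y_k \cap B|$. As $Y_k \cap B$ is normal in $Y$, its projection to each $H_i$ is a normal subgroup of order divisible by $r$. All subgroups of order $r$ in $H_i$ are conjugate, so this projection contains $M_r(H_i)$. It follows that $[D,Y_k]=D$.

Therefore $D=[D,Y_1,\ldots,Y_t]$ lies in the image of $[X,X_{(J_1)},\ldots,X_{(J_t)}]$, which is a subgroup of $\bigcap_kX_{(J_k)}$.
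\end{proof}

\subsection{Classical groups}\label{ss:cl}

Now let $G$ be as in Case $\cS$, $\cU$, $\cO$ or $\cO^+$. For later use we also allow $m=1$ in Case $\cS$ (with $q \geqs 8$) and in Case $\cO$; these are the actions of $\PSL_2(q)$ of degree $\frac12q(q-1)$.

Let $V$ be the natural module, $E$ a maximal totally singular subspace, and $U$ the unipotent radical of the stabilizer of $E$. Write $|E|=p^e$, so that $e=2mf$ in Case $\cU$ and $e=mf$ otherwise. Following \cite{BL}, we say that a solvable transitive subgroup $H \leqs G$ is of \emph{Type I} if, for a suitable choice of $E$,
\[
H \cap G_0 \leqs U{:}(C.m),
\]
where $C$ is the cyclic subgroup of $G_0$ arising from a Singer cycle of ${\rm GL}(E)$. By \cite[Theorem 1.1]{LX}, every solvable transitive subgroup is of Type I if $(m,q)$ is not excluded. The same holds for the pairs $(2,4)$ and $(4,2)$ in Case $\cS$, and for $(4,4)$ in Case $\cO^+$. Moreover, by \cite[Remark 2]{BL} and \cite[Proposition 4.1]{LX},
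\begin{equation}\label{e:U}
\mbox{a Type I subgroup contains $U$ in Case $\cO$, and in Case $\cO^+$ with $m=3$.}
\end{equation}

Assume for the next lemma that $p^e \ne 4,9$, and that $m \geqs 2$ in Case $\cO$. Let $r$ be a primitive prime divisor of $p^e-1$ if there is one. By Zsigmondy's theorem \cite{Z}, the only other possibilities are $p^e=2^6$, where we take $r=7$, and Case $\cO$ with $m=2$ and $q \geqs 7$ a Mersenne prime, where we take $r$ to be an odd prime divisor of $q-1$.

\begin{lem}\label{l:local}
Let $H$ be of Type I. Then the Sylow $r$-subgroups of $H$ are cyclic of order $n_r>1$, and one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $\ell_p$ divides $|D_r(H)|$.
\item[{\rm (ii)}] $G_0$ is $\Sp_4(4)$, $\Sp_8(2)$, $\Omega_8^+(2)$ or $\Omega_8^+(4)$, $|H|=2n$, and $H/D_3(H)$ has cyclic Sylow $2$-subgroups.
\end{itemize}
\end{lem}

\begin{proof}
The prime $r$ is odd and $r>e$, so it divides neither $m$ nor $|G:G_0|$. Since $|C|_r=n_r>1$, the first assertion follows. After conjugating, we may assume that $H$ contains an element $x \in C$ of order $r$. Put $W=H \cap U$, so that $[W,x] \leqs D_r(H)$ by \eqref{e:cop}.

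In the cases covered by \eqref{e:U}, the element $x$ has no nontrivial fixed point on $U/\Phi(U)$, which is $E$ or $\Lambda^2E$. So $[W,x]=U$, which has order $\ell_p$.

In the remaining cases $U$ is elementary abelian and $\ell_p=p^e$. If an element of $C$ acts on $E=\mathbb{F}_{p^e}$ as multiplication by $\lambda$, then its eigenvalues on the $\mathbb{F}_q$-space $U$ are the $\lambda^{q^i+q^j}$. Here $0 \leqs i \leqs j<m$ in Case $\cS$, $0 \leqs i<j<m$ in Case $\cO^+$, and $0 \leqs i,j<2m$ with $i$ even and $j$ odd in Case $\cU$. We claim that
\begin{equation}\label{e:ppart}
n_p \leqs |H|_p \leqs e_p|W|,
\end{equation}
except that the upper bound is replaced by $2e_2$ in Case $\cO^+$ when $p=2$ and $W=1$.

To see this, note that $G$ preserves the $G_0$-class of the point stabilizer. So $|G:G_0|_p$ divides $e/m$, unless we are in Case $\cO^+$ with $p=2$, where it divides $2f$. Suppose we are in the latter case and $W \ne 1$. The image of $H \cap G_0$ in $C.m$ contains a subgroup of $C$ that is irreducible on $E$, namely $\la x \ra$, or the subgroup of order $21$ if $p^e=2^6$. A normal $2$-subgroup of the image centralizes this subgroup and is therefore trivial. Hence $W=O_2(H \cap G_0)$, and $H$ stabilizes $E=[V,W]$. As the stabilizer of $E$ in ${\rm O}^+_{2m}(q)$ lies in $G_0$, we see that $|H:H \cap G_0|$ divides $f$. The claim follows.

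If $p^e=2^6$ then $C_U(x)=1$, because $7$ divides no integer $2^i+2^j$. So $W=[W,x]$ and $|W|$ is a power of $8$. Here $n_2=32$, so \eqref{e:ppart} gives $|W| \geqs 16$, and (i) holds.

We may now assume that $r$ is a primitive prime divisor of $p^e-1$. Every nontrivial irreducible $\mathbb{F}_p\la x\ra$-module has order $p^e$, so (i) holds if $[W,x] \ne 1$. Suppose then that $W \leqs C_U(x)$. From the eigenvalues, $|C_U(x)|=p^{e/2}$ if $m$ is even in Cases $\cS$ and $\cO^+$, or odd in Case $\cU$. Otherwise $C_U(x)=1$, and then $W=1$ violates \eqref{e:ppart}. We are left with $n_p \leqs p^{e/2}e_p$, which reads
\[
2^{e/2-1} \leqs e_2 \ \ (\cS), \qquad q^{m-1} \leqs (2mf)_p \ \ (\cU), \qquad q^{m/2-1} \leqs (mf)_p \ \ (\cO^+).
\]
The solutions are $e \in \{4,8\}$ in Case $\cS$, and $(m,q) \in \{(4,2),(4,4),(4,16),(8,2)\}$ in Case $\cO^+$. In each of them $p=2$ and $e$ is a power of $2$, so $|H|$ and $n$ have the same odd part. None of these groups has a solvable regular subgroup \cite[Theorem 1.1]{LPS10}, so $2n_2 \leqs |H|_2 \leqs 2^{e/2}e$. This leaves the four socles in (ii), with $|H|=2n$ and $W=C_U(x)$.

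As above, $W$ is normal in $H$ and $H$ stabilizes $E$. Then $H/W$ embeds in the normalizer $\GaL_1(2^e)$ of $\la x \ra$ in $\GaL(E)$, which has cyclic Sylow $2$-subgroups. Finally, $3$ does not divide $1+2^{e/2}$, so an element of order $3$ in $H$ has no nontrivial fixed point on $W$. Hence $W \leqs D_3(H)$ by \eqref{e:cop}, and (ii) holds.
\end{proof}

The prime $2$ in Case $\cO$ requires a separate argument.

\begin{lem}\label{l:two}
In Case $\cO$, let $m \geqs 1$ and $q^m \equiv 1 \pmod 4$, and define $\kappa$ by \eqref{e:kappa}. Let $X \leqs G \wr S_d$ be transitive, and suppose $B=X \cap G^d \leqs A_1 \times \cdots \times A_d$ with each $A_i$ of Type I. Then $2^{d-\kappa}n^d$ divides $|X|$.
\end{lem}

\begin{proof}
Let $A$ be of Type I. By \eqref{e:U} it contains $U$, and as in the previous proof $U=O_p(A \cap G_0)$. So $A$ stabilizes $E$ and $A/U \leqs \GaL(E)$. A Sylow $2$-subgroup of $A/U$ lies in a subgroup $\GaL_1(q^m)$. This is clear if $m=1$. If $m \geqs 2$ and $p^e-1$ has a primitive prime divisor $r$, it holds because $A/U$ normalizes a subgroup of order $r$. In the Mersenne case it holds because $\GaL_1(q^2)$ has odd index in ${\rm GL}_2(q)$.

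Thus a Sylow $2$-subgroup of $A$ has a cyclic normal subgroup of order dividing $2^{a+1}$ and index dividing $2^b$, whose involution lies in ${\rm SO}(V)$ and acts as $-1$ on $E$. The $(-1)$-eigenspace of this involution is nondegenerate of dimension $2m$, so it contains nonsingular $1$-spaces of both types. In particular, the involution fixes a point of $\Delta$.

Let $S$ be a Sylow $2$-subgroup of $B$. By the above, $S$ has an abelian subgroup $\Lambda$ of index at most $2^{bd}$ and exponent at most $2^{a+1}$, whose involutions all fix a common point $\omega \in \Delta^d$. If $\Lambda$ has rank $\rho$, then $|S_\omega| \geqs 2^{\rho}$ and $|S| \leqs 2^{bd+(a+1)\rho}$. On the other hand, $n_2=2^a$, so \eqref{e:orb} gives $|S:S_\omega| \geqs 2^{ad-\nu(d!)}$. Therefore $ad-\nu(d!) \leqs bd+a\rho$, and so $\rho \geqs d-\kappa$. The result follows, since $|X|=n^d|X_\omega|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
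Let $X \leqs G \wr S_d$ be solvable and transitive. Then $n^d$ divides $|X|$, which gives the bound in Case $\cL$. In the other cases, Lemma \ref{l:local} and Proposition \ref{p:power} show that $\ell_p^d$ divides $|X|$. This suffices, because $\ell/n$ is a power of $p$, unless we are in Case $\cO$ with $q^m \equiv 1 \pmod 4$.

In that case $\ell/n$ is twice a power of $p$. Let $A_i$ be the group induced on the $i$th copy of $\Delta$ by the stabilizer in $X$ of the coordinate $i$. It is solvable, and it is transitive by Lemma \ref{l:key}(i), applied to the $X$-orbit of $i$. So $A_i$ is of Type I, and Lemma \ref{l:two} supplies the required power of $2$.

Finally, $N_{\Sym(\Delta)}(G_0)$ has a solvable transitive subgroup $H$ of order $\ell$ by \cite[Table 2]{BL}, and $H^d$ is transitive on $\Delta^d$.
\end{proof}

\begin{example}\label{ex}
Let $G={\rm SO}_{2m+1}(q)$ with $q^m \equiv 5 \pmod 8$. The transitive subgroup $H=U{:}(q^m-1)$ has order $\ell$. Write $H=M{:}\la g \ra$ with $|M|$ odd and $|g|=4$. Since $n \equiv 2 \pmod 4$, the group $M$ has two orbits on $\Delta$, and $g$ interchanges them. Let $\sigma$ generate $S_2$. Then $(g,1)\sigma$ has order $8$ and permutes the four orbits of $M \times M$ on $\Delta^2$ cyclically. So $(M \times M){:}\la (g,1)\sigma\ra$ is a solvable transitive group of order $\ell^2/2$.
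\end{example}

\section{Proof of Theorem \ref{t:2}}\label{s:2}

If $H$ is regular on $\Delta$, then $H^d$ is regular on $\Delta^d$. For the converse, choose $d$ minimal such that $G \wr S_d$ has a solvable regular subgroup $R$. If $J$ were a proper nonempty $R$-invariant set of coordinates, then the stabilizer in $R$ of a point of $\Delta^J$ would act regularly on the product of the other copies of $\Delta$. So $R$ is transitive on the coordinates.

Throughout this section we fix $R$, and we set $B=R \cap G^d$, $H=H_1$ and $N=N_1$. By Lemma \ref{l:key}, $H$ is a solvable transitive subgroup of $G$. Conjugating $R$ by an element of $G^d$, we may assume that
\[
N^d \leqs B \leqs H^d.
\]
Fix $\alpha \in \Delta$. We must show that $G$ has a solvable regular subgroup.

\subsection{Preliminaries}

The case $M=1$ of part (ii) below is essentially \cite[Theorem 3.1]{DDHW}, and the idea behind part (iv) is used for $d=2$ in \cite[Section 5]{DDHW}.

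\begin{lem}\label{l:tests}
The following statements hold.
\begin{itemize}
\item[{\rm (i)}] $N$ is semiregular, and every prime divisor of $|H|$ divides $n$.
\item[{\rm (ii)}] Let $M \leqs N$ be normal in $H$ and let $s$ be a prime. If $s$ divides $|H:M|$, then $H/M$ has an element of order $s$ that fixes no $M$-orbit. If $H/M$ has cyclic Sylow $s$-subgroups, then $s$ does not divide $|H_\alpha|$.
\item[{\rm (iii)}] Let $r$ be an odd prime with $|H|_r=r$, and suppose that no prime power $k>1$ dividing $n$ satisfies $k \equiv 1 \pmod r$. Then $H$ has a normal Sylow $r$-subgroup.
\item[{\rm (iv)}] If the square of every element of order $4$ in $G$ has a fixed point, then the Sylow $2$-subgroups of $H$ are elementary abelian.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because $B$ is semiregular.

In (ii), the group $B/M^d$ acts semiregularly on the $M^d$-orbits and has $H/M$ as a quotient. So it contains an element of order $s$, and some coordinate of this element fixes no $M$-orbit. For the second assertion, note that $H_\alpha$ embeds in $H/M$ and fixes an $M$-orbit, while all subgroups of order $s$ in $H/M$ are conjugate.

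In (iii), let $x \in H$ have order $r$ and put $O=O_{r'}(H)$. Since $H$ is solvable, $O\la x\ra$ is normal in $H$. We have $|H|_r=n_r$ by (i), so \eqref{e:cop} and Lemma \ref{l:key} give $[O,x] \leqs N$. Thus $|[O,x]|$ divides $n$. For each prime $s$, the element $x$ normalizes a Sylow $s$-subgroup $Q$ of $[O,x]$. By hypothesis $r$ does not divide $|{\rm GL}(Q/\Phi(Q))|$, so $x$ centralizes $Q$. Hence $[O,x]=[O,x,x]=1$, and $\la x \ra$ is normal in $H$.

In (iv), the square of an element of order $4$ in $B$ would fix a point in every coordinate. So the Sylow $2$-subgroups of $B$ have exponent at most $2$.
\end{proof}

Taking $M=1$ in (ii), we obtain:
\begin{equation}\label{e:der}
\mbox{$G$ has a derangement of order $s$ for every prime $s$ dividing $n$.}
\end{equation}

The next proposition will handle the subgroups of Singer normalizers, for which the conditions above do not suffice.

\begin{prop}\label{p:meta}
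Suppose $H \leqs A \leqs \Sym(\Delta)$, where $A$ has a regular normal subgroup $Y$ and a cyclic point stabilizer $F$. Suppose also that $Y$ has a normal Hall subgroup $U$ with $C=Y/U$ cyclic. Then $HU$ has a regular subgroup.
\end{prop}

\begin{proof}
Identify the set of $U$-orbits with $C$. The group $\Gamma=A/U=C{:}F$ acts on this set by affine maps, possibly unfaithfully. It suffices to find a transitive subgroup of order $|C|$ in $\bar{H}=HU/U$. For a prime divisor $s$ of $|C|$, write $C=C_s \times C_{s'}$ and $|C_s|=s^k$.

\medskip

\noindent \textbf{Claim.} \emph{Each Sylow $s$-subgroup of $\bar{H}$ has a subgroup $Q_s$ of order $s^k$ that is transitive on $C/C_{s'}$.}

\medskip

Let $S$ be a Sylow $s$-subgroup of $B$. It embeds in $\Gamma^d$. It is semiregular on $C^d$, since an $s$-element that fixes a $U^d$-orbit fixes one of its points. By \eqref{e:orb},
\begin{equation}\label{e:S}
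|S|>s^{(k-1)d}.
\end{equation}
Conjugating in $\Gamma^d$, we may assume that all projections of $S$ are equal to one group $P \leqs C_s{:}F_s$, which is conjugate to a Sylow $s$-subgroup of $\bar{H}$. All $P$-orbits on $C$ have length at least $s^k$, so $P$ is transitive on $C_s=\Z/s^k\Z$. We need a subgroup of $P$ of order $s^k$ that is transitive on $C_s$.

Each $g \in P$ acts on $C_s$ as a map $z \mapsto uz+v$, and $g^{s^k}$ acts trivially on $C_s$. Since $S$ is semiregular, the exponents of $S$ and $P$ divide $s^k$. So we are done if some element of $P$ acts as an $s^k$-cycle. It is well known that an affine map of $s$-power order with $v$ a unit is such a cycle if $s$ is odd, or $k=1$, or $u \equiv 1 \pmod 4$. By transitivity, $v$ is a unit for some $g \in P$. We may therefore assume that $s=2$, $k \geqs 2$, and $u \equiv 3 \pmod 4$ whenever $v$ is odd.

The elements with $v$ odd generate $P$, so the homomorphisms $P \to C_2$ given by $v \bmod 2$ and $u \bmod 4$ coincide. Let $P_0$ be their kernel, and let $\Psi$ be the image of $P$ in $F$. Then $P_0$ is the preimage of the subgroup of squares in $\Psi$. If $|\Psi|=2$, then $P_0$ consists of even translations, so $|P|=2^k$ and we are done. We will show that $|\Psi| \geqs 4$ contradicts \eqref{e:S}.

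Let $\Lambda=S \cap C_s^d$, which is a subgroup of $(2\Z/2^k\Z)^d$, and put
\[
M=(2\Z/2^k\Z)^d/\Lambda, \qquad Z=S/\Lambda, \qquad Z_0=(S \cap P_0^d)/\Lambda.
\]
Then $Z$ embeds in $\Psi^d$, so it is abelian, and $Z_0$ acts semiregularly on $M$ by affine maps.

The involution in $\Psi$ is a square, so its multiplier satisfies $u \equiv 1 \pmod 4$ and $u^2 \equiv 1 \pmod{2^k}$. Thus $u \equiv 1 \pmod{2^{k-1}}$, and $u$ acts trivially on $2\Z/2^k\Z$. It follows that $\Omega_1(Z)$ lies in $Z_0$ and acts faithfully on $M$ by translations. Writing $Z^2$ for the subgroup of squares, we get
\[
|Z:Z^2|=|\Omega_1(Z)| \leqs |M:2M|.
\]
On the other hand, the square of any $g \in P$ sends $0$ to $(u+1)v$, which is divisible by $4$. So the orbit of $0$ under $Z^2 \leqs Z_0$ lies in $2M$, and $|Z^2| \leqs |2M|$. Therefore
\[
|S|=|\Lambda||Z| \leqs |\Lambda||M|=2^{(k-1)d}.
\]
This contradiction proves the claim.

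\medskip

Let $\sigma$ be the set of prime divisors $s$ of $|C|$ with $C_s \leqs \bar{H}$, and let $\tau$ consist of the other prime divisors of $|C|$. Suppose $s \in \tau$ and some $s'$-element $h \in \bar{H}$ does not centralize $C_s$. Then its multiplier on $C/C_{s'}=\Z/s^k\Z$ is not $1$ modulo $s$, so $h$ has a unique fixed point $z$ there. Choose $g \in \bar{H}$ taking $z$ to $z+1$. Then $[h,g]$ lies in $C$ and translates $C/C_{s'}$ by a unit, which gives the contradiction $C_s \leqs \bar{H}$.

So $\bar{H}$ induces an $s$-group of automorphisms of $C_s$ for each $s \in \tau$. As $\Gamma/C$ is cyclic, a Hall $\tau$-subgroup of $\bar{H}$ is nilpotent. It therefore contains a direct product $Q$ of subgroups $Q_s$ as in the claim, one for each $s \in \tau$. Now $(\prod_{s \in \sigma}C_s)Q$ has order $|C|$, and its orbit lengths are divisible by $|C_s|$ for every $s$. This is the required subgroup.
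\end{proof}

\subsection{Almost simple groups}

Let $G$ be almost simple and primitive with socle $G_0$. We apply \cite[Theorem 1.1 and Propositions 4.1, 4.3, 4.4]{LX} to the factorization $G=HG_\alpha$, taking into account the additional factorization of $A_9$ recorded in \cite[Section 2.2]{GLWX}. We retain the cases in which $G_\alpha$ is maximal and $n$ can divide $|H|$. Up to permutation isomorphism, the possibilities are:
\begin{itemize}
\item[(a)] $G_0=A_n$ in its natural action, or $G_0=A_q$ acting on $2$-subsets with $q$ a prime power;
\item[(b)] an action in Table \ref{tab1}, where $m=1$ is allowed as in Section \ref{ss:cl};
\item[(c)] an action in Table \ref{tab2}.
\end{itemize}
The pair $(2,2)$ in Case $\cS$ is counted under (a).

\begin{prop}\label{p:fam}
In cases {\rm (a)} and {\rm (b)}, $G$ has a solvable regular subgroup, and $G$ is as in part {\rm (i)} or {\rm (ii)} of Theorem $\ref{t:3}$, unless $(G_0,n)=(\POm_8^+(3),1080)$.
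\end{prop}

The exception is listed in Table \ref{tab2}, and it will be ruled out in Proposition \ref{p:spor}.

\begin{proof}
Consider (a). In the natural action, $S_n$ contains a regular $C_n$. The group $A_n$ contains a regular $C_n$ if $n$ is odd, and a regular $C_2 \times C_{n/2}$ if $4$ divides $n$. If $n \equiv 2 \pmod 4$, then $G=A_n$ violates \eqref{e:der}. In the action on $2$-subsets every involution has a fixed point, so $n$ is odd by \eqref{e:der}. Then $q \equiv 3 \pmod 4$ and the subgroup $q{:}\frac{q-1}{2}$ of $A_q$ is regular.

Next consider Case $\cL$. If $H$ lies in the normalizer $\frac{q^m-1}{q-1}{:}mf$ of a Singer cycle, then we apply Proposition \ref{p:meta} with $U=1$. By Huppert's theorem on solvable transitive linear groups \cite{Hu}, this covers everything except $q^m=3^4$, and $m=2$ with $q \in \{5,7,11,23\}$. If $q^m=3^4$ then $n=10$ or $40$, so $H$ normalizes a subgroup of order $5$ by Lemma \ref{l:tests}(iii), and hence normalizes a Singer cycle. If $q \in \{7,11,23\}$ then $G_0$ has a regular subgroup $D_{q+1}$. If $q=5$ then $G=\PGL_2(5)$ by \eqref{e:der}, and $C_6$ is regular.

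In Case $\cO$ with $m=1$, Lemma \ref{l:two} rules out $q \equiv 1 \pmod 4$, since $\kappa<d$. If $q \equiv 3 \pmod 4$, then a Borel subgroup of $G_0$ is regular.

It remains to eliminate the other actions in (b). In Case $\cO$ with $(m,q)$ excluded, $n$ is even and $G \leqs {\rm SO}(V)$. Every involution has a nondegenerate eigenspace of dimension at least $3$, and so fixes a point of $\Delta$. This contradicts \eqref{e:der}. If $G_0=\Omega_8^+(2)$, then $G \leqs {\rm O}_8^+(2)$ is a transitive subgroup of $\Sp_8(2)$ in its action of degree $120$, so it suffices to eliminate the latter group.

We may thus assume that $H$ is of Type I and that Lemma \ref{l:local} applies. By Lemmas \ref{l:key} and \ref{l:tests}(i), $D_r(H)$ is semiregular. Since $\ell_p>n_p$, part (i) of Lemma \ref{l:local} cannot hold. In part (ii) we have $|H_\alpha|=2$ and $D_3(H) \leqs N$, which contradicts Lemma \ref{l:tests}(ii) with $M=D_3(H)$.
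\end{proof}

\begin{prop}\label{p:spor}
In case {\rm (c)}, $G$ has a solvable regular subgroup.
\end{prop}

\begin{proof}
We take the rows of Table \ref{tab2} in turn, and either find such a subgroup or reach a contradiction. The overgroups of $H \cap G_0$ used below are those given in \cite{LX}.

\smallskip

\emph{Row 1.} If $G_0=\PSL_3(4)$, $\PSL_3(8)$ or $\PSU_3(8)$, then \cite[Proposition 4.1]{LX} shows that $G$ contains ${\rm P\Gamma L}_3(4)$, $G_0.3$ or $G_0.3^2$, respectively. These groups, and the remaining socles in the row, have solvable regular subgroups by \cite[Table 4]{BL}.

\smallskip

\emph{Row 2.} Here $H$ embeds in ${\rm AGL}_1(r)$, where $r$ is the largest prime divisor of $n$. All its Sylow subgroups are cyclic, so $H$ is regular by Lemma \ref{l:tests}(ii).

\smallskip

\emph{Row 3.} In the four cases, $H \cap G_0$ is contained in
\[
3^3{:}13{:}3, \qquad 2^6{:}63{:}3, \qquad 3^{1+4}{:}2^{1+4}.D_{10}, \qquad 513{:}3,
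\]
respectively. In the first two, $n$ divides $4|H \cap G_0|$, so $O_p(H \cap G_0)$ is the unipotent radical of the stabilizer of a point or hyperplane. Hence $H \leqs {\rm P\Gamma L}_4(q)$ and $|H:H \cap G_0| \leqs 2$. In the third case $|{\rm Out}(G_0)|=2$. So $|H| \leqs n$ in these three cases. In the fourth, $|H|$ divides $2n$, and $|H|$ is odd by Lemma \ref{l:tests}(i). Thus $H$ is always regular.

\smallskip

\emph{Row 4.} Since $n \equiv 2 \pmod 4$, a derangement of order $2$ is an odd permutation. By \eqref{e:der} there is one in $G \setminus G_0$. The groups ${\rm M}_{22}.2$, ${\rm He}.2$ and $\PSU_4(3).2_1$ have solvable regular subgroups \cite[Table 4]{BL}. The only group $G \ne G_0$ containing none of these is $\PSU_4(3).2_3$. It has a single class of outer involutions, and this class meets the point stabilizer $\PSL_3(4){:}2$. So this group does not occur.

\smallskip

\emph{Row 5.} The group $G_0.2$ has a regular subgroup $5^2{:}4$, so assume $G=G_0$. All elements of order $4$ square into the class $2A$, whose elements have fixed points. By Lemma \ref{l:tests}, $H$ is a $\{2,5\}$-group with elementary abelian Sylow $2$-subgroups. It contains a subgroup $P \cong 5^2$.

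Now $O_2(H)$ is generated by the centralizers in $O_2(H)$ of the nontrivial elements of $P$. Each of these has order at most $4$, and is therefore centralized by $P$. But no involution centralizer in $G$ has order divisible by $25$, so $O_2(H)=1$. The Fitting subgroup of $H$ is thus a $5$-group with at most two generators. A Sylow $2$-subgroup of $H$ then embeds in ${\rm GL}_2(5)$, so it has order $4$ and is semiregular.

If $|H|=100$, then $H$ is regular. Otherwise $G={\rm HS}$ and $H=5^{1+2}{:}2^2$. An involution inverting $5^{1+2}/Z$, where $Z$ is the centre of $5^{1+2}$, lies in $C_G(Z)=5^{1+2}{:}4$. So it is a square and has a fixed point, a contradiction.

\smallskip

\emph{Row 6.} For $\PSL_2(19)$ every element of order $3$ has a fixed point, and in the other cases every involution does. This contradicts \eqref{e:der}.

\smallskip

\emph{Row 7.} Let $r=11$ for ${\rm Suz}$ and $r=5$ otherwise. Then $|H|_r=r$, and Lemma \ref{l:tests}(iii) gives $H \leqs N_G(P)$ with $|P|=r$. If $n=1080$ or $1782$, then $27$ divides $n$ but not $|N_G(P)|$, which is impossible. If $n=40$, then $|N_G(P)| \leqs 40$ and $H$ is regular. For $G=A_9$, either $H$ is regular or $H=N_G(P)=(A_4 \times D_{10}).2$. In the latter case $|H_\alpha|=2$, $D_3(H)=2^2 \leqs N$, and $H/D_3(H)$ has cyclic Sylow $2$-subgroups. This contradicts Lemma \ref{l:tests}(ii).

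\smallskip

\emph{Row 8.} Here $n=3^5 \cdot 13$ or $3^7 \cdot 13$, so $|H|$ is odd. Also $H \cap G_0 \leqs O{:}(13{:}3)$, where $O$ is a $3$-group. Put $W=H \cap O$ and let $x \in H$ have order $13$. Since $|C_{G_0}(x)|$ is prime to $3$, the order of $W$ is a power of $27$, and $W=[W,x]=D_{13}(H) \leqs N$. In particular, $|W|$ divides $n$.

If $G_0=\Omega_7(3)$, then $|H:W|$ divides $39$, so $3^4 \leqs |W| \leqs 3^5$, which is impossible. If $G_0=\POm_8^+(3)$, then $|H:W|$ divides $117$, so $|W|=3^6$. By Lemma \ref{l:tests}(ii), $H/W$ has an element of order $3$ that fixes none of the $39$ orbits of $W$. Together with the normal Sylow $13$-subgroup of $H/W$, it generates a group that is regular on these orbits. The preimage of this group in $H$ is regular on $\Delta$.
\end{proof}

\subsection{Diagonal groups}

\begin{prop}\label{p:diag}
If $G$ is of diagonal type, then ${\rm soc}(G)=T^2$ with $T \in \mathcal{T}$, and $G$ has a solvable regular subgroup.
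\end{prop}

\begin{proof}
By \cite[Theorem 1.3(c)]{F}, we have ${\rm soc}(G)=T^2$ with $T \in \mathcal{T}$, and $H \cap T^2 \leqs M_1 \times M_2$ for one of the triples $(T,M_1,M_2)$ in \cite[Table 1]{F}. In each triple, either $T=\PSL_2(q)$ and $(|M_1|,|M_2|) \leqs 2$, or some prime divisor of $|T|$ does not divide $2|M_2||{\rm Out}(T)|$. If $H$ interchanged the two simple factors, then the projections of $H \cap T^2$ would be isomorphic, and $|T|$ would divide $2|{\rm Out}(T)|(|M_1|,|M_2|)^2$. This is false in every case.

So $H$ consists of pairs $(g_1,g_2) \in \Aut(T)^2$ with $Tg_1=Tg_2$, acting on $\Delta=T$ by $t \mapsto g_1^{-1}tg_2$. For $Y_1,Y_2 \leqs \Aut(T)$, let $Y_1 * Y_2$ be the group of all such pairs in $Y_1 \times Y_2$. Let $A_1$ and $A_2$ be the projections of $H$, and put $L=A_1T=A_2T$. Then $L*L=HT^2 \leqs G$, and transitivity of $H$ gives a factorization $L=A_1A_2$ with solvable factors. These factorizations are listed in \cite[Proposition 4.1]{LX}.

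If a group between $T$ and $L$ has an exact factorization $Y_1Y_2$ with solvable factors, then $Y_1*Y_2$ is a solvable regular subgroup of $G$ (compare Tsang \cite{Ts}). Such a factorization exists in $T$ itself if $T$ is $\PSL_3(3)$, ${\rm M}_{11}$, or $\PSL_2(q)$ with $q \not\equiv 1 \pmod 4$. If $T$ is $\PSL_3(4)$, $\PSL_3(8)$ or $\PSU_3(8)$, or if $L=\PSU_4(2).2$, then $L$ contains a group from Case 18, 19, 24 or 33 of \cite[Table 4]{BL}, which has one. Two cases remain.

First suppose $L=\PSU_4(2)$. Up to order, $A_1=2^4{:}5$ or $2^4{:}D_{10}$, and $A_2=3^{1+2}{:}{\rm SL}_2(3)$. These groups have no common nontrivial quotient, so $H=A_1 \times A_2$. Then $|H|_3=n_3$ and $|H|_5=n_5$. By Lemma \ref{l:key}, $N$ contains $D_5(H) \times D_3(H)=2^4 \times (3^{1+2}{:}Q_8)$. So $2^7$ divides $|N|$, whereas $n_2=2^6$, a contradiction.

Finally, suppose $T=\PSL_2(q)$ with $q \equiv 1 \pmod 4$ and $q \geqs 9$. Up to order, $A_1 \cap T$ has a normal subgroup $U$ of order $q$, and $A_2 \cap T \leqs D_{q+1}$. Since $|A_2 \cap T| \geqs (q+1)/(2f)>2$, the group $A_2$ normalizes a nontrivial odd order subgroup of $D_{q+1}$. Hence $A_1$ normalizes a Borel subgroup $Y_1=U{:}C_{q-1}$ of $\PGL_2(q)$, and $A_2$ normalizes a Singer cycle $Y_2=C_{q+1}$. Therefore
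\[
H \leqs A=N_{\Aut(T)}(Y_1)*N_{\Aut(T)}(Y_2).
\]
The factorization $\PGL_2(q)=Y_1Y_2$ is exact, so $Y=Y_1*Y_2$ is a regular normal subgroup of $A$. The quotient $Y/(U \times 1)$ has order $\frac12(q^2-1)$. It is cyclic, being generated by a pair of generators of $C_{q-1}$ and $C_{q+1}$. The point stabilizer in $A$ is isomorphic to $N_{\Aut(T)}(Y_1) \cap N_{\Aut(T)}(Y_2) \cong C_{2f}$. By Proposition \ref{p:meta}, the solvable group $H(U \times 1) \leqs G$ has a regular subgroup.
\end{proof}

Propositions \ref{p:fam}, \ref{p:spor} and \ref{p:diag} together prove Theorem \ref{t:2}.

\section{Solvable regular subgroups}\label{s:3}

\begin{proof}[Proof of Theorem \ref{t:3}]
Suppose $X$ is not affine. By \cite[Theorem 1.3]{F}, a primitive group of twisted wreath type has no solvable transitive subgroup. So the O'Nan--Scott theorem shows that $X$ is a blow-up of a primitive group $G$ of almost simple or diagonal type. By Theorem \ref{t:2}, $G$ has a solvable regular subgroup. Propositions \ref{p:fam} and \ref{p:diag} show that (i), (ii) or (iv) holds, or that $G$ appears in Table \ref{tab2}. By \cite[Theorem 3]{BL}, no group in rows 6--8 of that table has a solvable regular subgroup.

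Conversely, each listed socle and degree is realized by a primitive group $G$ with a solvable regular subgroup $H$. For (i) we take a cyclic subgroup of $S_n$ or $\PGL_m(q)$, and for (ii) we take $H=q{:}\frac{q-1}{2}$ in $S_q$ or $\PGL_2(q)$. Examples for (iii) are in \cite[Table 4]{BL}. For (iv), Tsang \cite{Ts} proved that the holomorph of each $T \in \mathcal{T}$ has a solvable regular subgroup. In every case $H^d$ is a regular subgroup of the primitive group $G \wr S_d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:4}]
An affine group has prime power degree, a blow-up of a group of degree $n$ has degree a power of $n$, and the groups in Theorem \ref{t:3}(i) are $2$-transitive.
\end{proof}

\end{document}
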